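\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ax}[thm]{Axiom}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\I}{\mathbb{I}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sE}{\mathrm{s}\mathcal{E}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Gl}{\mathsf{Gl}}
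\newcommand{\tr}{\mathsf{tr}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\core}{\mathsf{core}}
\newcommand{\inCore}{\mathsf{inCore}}
\newcommand{\isSpace}{\mathsf{isSpace}}
\newcommand{\arrtofun}{\mathsf{arrtofun}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\defeq}{\coloneqq}

\title{Directed univalence is a theorem of simplicial type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define the $(\infty,1)$-category of spaces inside homotopy type theory with a directed interval, and prove there that it is a Rezk type whose arrows are functions.
This \emph{directed univalence} theorem uses no modal extension of the type theory, and no axioms about the interval beyond those of a strict interval.
The key point is that being a left fibration over the entire context, a condition that had been thought inexpressible, is an ordinary predicate on types.
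The same predicate gives formulas for the core and the opposite of a category, and for the $(\infty,1)$-category of $(\infty,1)$-categories.

In an appendix we prove that our universe of spaces classifies the left fibrations of simplicial objects in any $\infty$-topos, and that in simplicial spaces the other formulas have their intended meanings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Homotopy type theory~\cite{hottbook} draws much of its strength from its universe.
The univalence axiom identifies the paths in the universe with equivalences, and from this one computes the paths in every type of structures built from it.
Riehl and Shulman~\cite{RS} turned homotopy type theory into a language for $(\infty,1)$-categories by adding a directed interval $\I$.
In their \emph{simplicial type theory} an arrow in $A$ is a function $\I\to A$, and the categories are the \emph{Rezk types}, whose arrows compose uniquely and whose isomorphisms are identities.
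They developed the theory as far as the Yoneda lemma and adjunctions, and predicted that going further would call for a directed analogue of univalence~\cite[\S2.1]{RS}.

What is wanted is a subtype $\Sp$ of the universe $\U$, the category of spaces, which is a Rezk type and satisfies
\[ \hom_{\Sp}(A,B)\simeq (A\to B). \]
Without it there are no presheaf categories and no Yoneda embedding, and there are hardly any examples of categories at all.
In the motivating model of simplicial spaces it is clear what $\Sp$ should be: the classifier of left fibrations.
Cavallo, Riehl, and Sattler~\cite{CRS} have proved that this classifier is directed univalent, for simplicial objects in any $\infty$-topos.

The difficulty lies in describing it from the inside.
One can say internally that a family of types is covariant in a specified variable.
But a type belongs to $\Sp$ only if it is covariant in its \emph{entire context}, and a formula cannot name its own context.
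Gratzer, Weinberger, and Buchholtz call this condition ``amazing covariance'', and write that it ``cannot be expressed inside of simplicial type theory''~\cite[\S1.3]{GWB24}.
The existing constructions~\cite{WL,GWB24} therefore change both the theory and the model.
Following~\cite{LOPS}, they add modalities that act on contexts and postulate a right adjoint to $(\I\to -)$.
Since simplicial spaces have no such adjoint, they also pass to cubical models.
Opposite categories, the Yoneda embedding, and the category of categories have been obtained in modal extensions as well~\cite{GWB25,GWB26}.

We show that the condition can be expressed after all.
Write $*$ for the join of types, and consider the requirement on a type $X$ that the canonical map
\begin{equation}\label{eq:taut}
 (i=1)*X\;\longrightarrow\;\bigl((i=0)\to X\bigr)
\end{equation}
be an equivalence for every $i:\I$.
To see what this means, look at an $n$-simplex of the context.
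There the variable $i$ is a monotone map $[n]\to[1]$, which cuts the simplex into a front face, where $i=0$, and a back face, where $i=1$.
The codomain of~\eqref{eq:taut} consists of the sections of $X$ over the front face.
The domain consists of the sections over the whole simplex, except that it is a point if the front face is empty.
So the requirement is that sections extend uniquely from every nonempty front face, which is the definition of a left fibration.

This formula is also strong enough to reason with.
We call $X$ a \emph{space} if it satisfies~\eqref{eq:taut} together with a regularity condition that holds for all types in the intended models, and we let $\Sp$ be the type of spaces.
Our main result, Theorem~\ref{thm:main}, is proved in homotopy type theory from the axioms of a strict interval alone:
\begin{quote}
\emph{Every family of spaces is covariant, transport is an equivalence $\hom_\Sp(A,B)\simeq(A\to B)$ that preserves identities and composition, and $\Sp$ is a Rezk type.}
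\end{quote}
We also prove internally that the definition is forced: a subuniverse with the expected closure properties is directed univalent if and only if it is contained in $\Sp$ (Theorem~\ref{thm:forced}).
In the simplicial objects of any $\infty$-topos, $\Sp$ is exactly the classifier of small left fibrations (Theorem~\ref{thm:left}), so we obtain a short new proof that this classifier is directed univalent.
And since the argument applies to any interval, a second interval yields a universe of \emph{categories} whose hom-types are the full functor categories (\S\ref{sec:enriched}).

Once $\Sp$ is definable, so are the other basic objects for which modalities were introduced.
The core of a category $A$ consists of those $x$ such that every $\hom_A(x,y)$ is a space.
The opposite of $A$ is a subtype of $A\to\Sp$.
The category of categories is a subtype $\Cat$ of $\U$, cut out chiefly by the condition that the core be a space.
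We prove that these formulas are correct in simplicial spaces, and that directed univalence for $\Cat$ becomes an ordinary sentence, valid in that model with $A$ and $B$ as free variables (Theorem~\ref{thm:cat}).

Three qualifications are needed.
First, we treat $\I$ as a type.
This is the variant of the theory described in the introduction of~\cite{RS} and called core simplicial type theory in~\cite{GWB24}; we do not use the separate layer of shapes of~\cite{RS}.
Second, the axioms of a strict interval have degenerate models, so one more axiom is needed to prove that a type such as $\mathbb N$ is a space.
We give one in \S\ref{sec:colimits}; it is an ordinary sentence, and the main theorem does not use it.
Third, the properties of $\Cat$ and of opposites are verified in the model, using the classical straightening theorem.
We do not derive them internally, as~\cite{GWB25,GWB26} do from their modal axioms.

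\begin{rmk}
Several ingredients come from earlier work.
The gluing type in \S\ref{sec:gluing} is due to Weaver and Licata~\cite{WL}, and the plan of comparing an arbitrary arrow with a gluing type at its two endpoints follows~\cite{WL,GWB24}.
The two sides of~\eqref{eq:taut} are the colimit and the limit way of turning the map $X\to\one$ into a family over $\I$; these two constructions are compared in~\cite[\S1]{CRS}.
They are instances of the open and closed modalities of~\cite{RSS}, which are definable operations on types, and which are applied to an interval in~\cite{BSWY} to study Sierpi\'nski cones.
Barton and Commelin~\cite{Barton} derive directed univalence for a postulated universe in their condensed type theory.
Sattler and W\"arn~\cite{SW} construct universal cocartesian fibrations in a different synthetic framework.
\end{rmk}

We fix our setting in \S\ref{sec:prelim}.
In \S\ref{sec:spaces} we define spaces and prove that families of them are covariant, and in \S\ref{sec:dua} we prove directed univalence and its converse.
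Cores, opposites, and $\Cat$ are defined in \S\ref{sec:cat}.
Appendix~\ref{sec:semantics} contains the semantics.

\section{Type theory with an interval}
\label{sec:prelim}

We work in homotopy type theory as in~\cite{hottbook}, with a univalent universe $\U$ that is closed under the usual type formers and under pushouts.
Pushouts are used only through their universal property.
A \textbf{subuniverse} is a subtype $\V$ of $\U$.

\subsection{Arrows and covariant families}

\begin{defn}
An \textbf{interval} is a set $\I:\U$ with the structure of a bounded lattice, such that $0\neq 1$, and such that $i\vee j=1$ implies that merely $i=1$ or $j=1$.
\end{defn}

A strict interval in the sense of~\cite{RS}, meaning a total order with distinct least and greatest elements, is an interval.
We fix an interval $\I$ and recall the basic notions of~\cite{RS}.
For $x,y:X$ we put
\[ \hom_X(x,y)\defeq\sum_{f:\I\to X}(f(0)=x)\times(f(1)=y). \]
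Let $\Delta^2$ be the set of pairs $(s,t):\I\times\I$ with $t\le s$, and let $\Lambda^2_1$ be the subset where $t=0$ or $s=1$.
The latter is the pushout of two copies of $\I$ along a point.
A type $X$ is \textbf{Segal} if restriction $(\Delta^2\to X)\to(\Lambda^2_1\to X)$ is an equivalence.
The composite of two arrows is then the diagonal of their filler, and identity arrows are constant.
An arrow is an isomorphism if it has a left inverse and a right inverse.
A Segal type is \textbf{Rezk} if the canonical maps $(x=y)\to(x\cong y)$ are equivalences.

A family $C:B\to\U$ is \textbf{covariant} if for every $f:\I\to B$ the evaluation map
\[ \mathsf{ev}_0:\Bigl(\prod_{t:\I}C(f(t))\Bigr)\to C(f(0)) \]
is an equivalence.
A covariant family $C:\I\to\U$ has a \textbf{transport} function
\[ \tr_C\defeq\mathsf{ev}_1\circ\mathsf{ev}_0^{-1}:C(0)\to C(1). \]
Thus $\tr_C(c(0))=c(1)$ for every section $c$.
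It follows that transport in a constant covariant family is the identity.
It also follows that a fiberwise map $\phi:\prod_t (C(t)\to D(t))$ of covariant families satisfies
\begin{equation}\label{eq:natural}
 \phi_1\circ\tr_C=\tr_D\circ\phi_0 .
\end{equation}

\begin{defn}
A subuniverse $\V$ is \textbf{directed univalent} if the inclusion $\V\to\U$ is a covariant family and the map
\[ \arrtofun:(\I\to\V)\to\sum_{A,B:\V}(A\to B),\qquad C\mapsto(C(0),C(1),\tr_C) \]
is an equivalence.
\end{defn}

Passing to fibers over $\V\times\V$, the second condition says that transport gives equivalences $\hom_\V(A,B)\simeq(A\to B)$.

\subsection{Working away from a proposition}

Let $p$ be a proposition.
We write $X^p$ for $p\to X$, and $p*X$ for the pushout of $p\leftarrow p\times X\to X$, with its inclusion $\eta:X\to p*X$.
We use the following facts from~\cite[\S\S1 and 3]{RSS}.
\begin{itemize}
\item The map $\eta$ is the reflection of $X$ into the types $Z$ such that $p$ implies that $Z$ is contractible.
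\item The operation $p*-$ preserves $\one$ and pullbacks.
It inverts a map if and only if $p*Z$ is contractible for every fiber $Z$ of that map.
\item The types $Z$ with $p*Z$ contractible are closed under dependent sums.
\end{itemize}
We call a map inverted by $p*-$ an \textbf{equivalence away from $p$}.
The next lemma is an instance of the fracture theorem of~\cite{RSS}.

\begin{lem}\label{lem:fracture}
Let $p$ be a proposition.
\begin{enumerate}
\item\label{it:detect} If a map is an equivalence away from $p$, and is an equivalence under the assumption $p$, then it is an equivalence.
\item\label{it:square} For every type $X$ the following square is a pullback.
\[\begin{tikzcd}
 X\ar[r]\ar[d,"\eta"'] & X^p\ar[d,"\eta"]\\
 p*X\ar[r] & p*X^p
\end{tikzcd}\]
\end{enumerate}
\end{lem}
\begin{proof}
A fiber $Z$ of the map in~\ref{it:detect} is contractible if $p$ holds.
Hence $Z\simeq p*Z$, which is contractible.
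For~\ref{it:square}, apply~\ref{it:detect} to the map from $X$ to the pullback.
If $p$ holds, both horizontal maps are equivalences.
After applying $p*-$, which preserves pullbacks, both vertical maps are equivalences.
\end{proof}

\section{Spaces}
\label{sec:spaces}

In this section we define spaces and establish their closure properties.
Although the definition concerns one type at a time, we then show that it controls how families of types vary.

\subsection{Taut and regular types}

For $i:\I$ and $X:\U$ we write
\[ \F_iX\defeq X^{i=0},\qquad \K_iX\defeq(i=1)*X,\qquad \T X\defeq\prod_{t:\I}\K_t(X^{t=1}). \]
Since $0\neq1$, the type $\F_iX$ is contractible if $i=1$.
So the map $X\to\F_iX$ that forms constant functions extends uniquely to a map
\[ \kappa_i:\K_iX\to\F_iX. \]
We also have a map $\tau_X:X\to\T X$, given by $\tau_X(x)\defeq\lambda t.\,\eta(\lambda e.\,x)$.
The operations $\F_i$, $\K_i$, and $\T$ preserve $\one$ and pullbacks, and $\kappa_i$ and $\tau$ are natural.

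\begin{defn}\label{defn:space}
A type $X:\U$ is
\begin{itemize}
\item \textbf{taut} if $\kappa_i:\K_iX\to\F_iX$ is an equivalence for all $i:\I$;
\item \textbf{regular} if $\tau_X$ is an equivalence;
\item a \textbf{space} if it is taut and $\F_jX$ is regular for all $j:\I$.
\end{itemize}
We write $\isSpace(X)$ for the last proposition, and $\Sp\defeq\sum_{X:\U}\isSpace(X)$.
\end{defn}

Equivalently, $X$ is taut if each map $X\to\F_iX$ is an equivalence away from $i=1$.
A space is regular, since $\F_0X\simeq X$.

\subsection{Closure properties}

\begin{prop}\label{prop:closure}
The type $\one$ is a space.
Spaces are closed under pullbacks, identity types, the operations $\F_j$ and $\K_j$, and dependent sums.
\end{prop}
\begin{proof}
The claims about $\one$ and pullbacks hold because $\kappa_i$ and $\tau_{\F_j(-)}$ are natural maps between operations that preserve them.
An identity type of $X$ is a pullback $\one\times_X\one$.

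Let $X$ be a space and $i,j:\I$, and put $k\defeq i\vee j$.
Then $\F_i\F_jX\simeq\F_kX$, which is regular.
To see that $\F_jX$ is taut, consider
\[ X\longrightarrow\F_jX\xrightarrow{\ \eta\ }\K_i\F_jX\xrightarrow{\ \kappa_i\ }\F_i\F_jX\simeq\F_kX. \]
The first map is inverted by $\K_j$ and the composite is inverted by $\K_k$, because $X$ is taut.
The second map is inverted by $\K_i$.
Each of $i=1$ and $j=1$ implies $k=1$, so $\K_k$ inverts every map that $\K_i$ or $\K_j$ inverts.
Hence $\K_k$ inverts $\kappa_i$.
But the domain and codomain of $\kappa_i$ are contractible if $i=1$ and also if $j=1$, hence if $k=1$.
So they are fixed by $\K_k$, and $\kappa_i$ is an equivalence.
Thus $\F_jX$ is a space, and so is the equivalent type $\K_jX$.

Finally, let $X$ be a space, let $Y:X\to\Sp$, and put $Z\defeq\sum_{x:X}Y(x)$.
A fiber of $Z\to\F_iZ$ is a sum, indexed by a fiber of $X\to\F_iX$, of fibers of maps $Y(x)\to\F_iY(x)$.
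All of the latter fibers become contractible under $\K_i$, so the sum does too, and $Z$ is taut.

For regularity, consider the projection $g:\F_jZ\to\F_jX$.
Its fiber over $u$ is $\prod_{e:j=0}Y(u(e))$, and we claim that this type is regular.
The claim is a proposition and $\kappa_j:\K_jX\to\F_jX$ is an equivalence, so we may assume either that $j=1$ or that $u$ is constant at some $x:X$.
The fiber is then $\one$ or $\F_jY(x)$, which proves the claim.
Since $\T$ preserves fibers, the naturality square of $\tau$ at $g$ induces equivalences on fibers, so it is a pullback.
As $\tau_{\F_jX}$ is an equivalence, so is $\tau_{\F_jZ}$.
\end{proof}

\subsection{Families of spaces}

The next two proofs rest on the same observation.
If $C(t)$ is taut, we may use this at $i\defeq t$, and so compare $C(t)$ with $C(0)$.

\begin{thm}\label{thm:covariant}
Every family of spaces, over any type, is covariant.
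\end{thm}
\begin{proof}
It suffices to show that $\mathsf{ev}_0:\prod_tC(t)\to C(0)$ is an equivalence for every $C:\I\to\Sp$.
This map factors as
\[ \prod_{t}C(t)\xrightarrow{\ \eta\ }\prod_t\K_tC(t)\xrightarrow{\ \kappa\ }\prod_t\F_tC(t)\simeq C(0). \]
The map $\kappa$ is an equivalence because each $C(t)$ is taut.
As for $\eta$, apply Lemma~\ref{lem:fracture}\ref{it:square} to $C(t)$ and the proposition $t=1$, and take the product over $t$.
We obtain a pullback square
\[\begin{tikzcd}
 \prod_tC(t)\ar[r]\ar[d,"\eta"'] & \prod_tC(t)^{t=1}\ar[d]\\
 \prod_t\K_tC(t)\ar[r] & \prod_t\K_t\bigl(C(t)^{t=1}\bigr).
\end{tikzcd}\]
We have $C(t)^{t=1}\simeq C(1)^{t=1}$ and $\prod_tC(1)^{t=1}\simeq C(1)$, and these equivalences identify the right-hand map with $\tau_{C(1)}$.
This is an equivalence since $C(1)$ is regular.
Hence so is the left-hand map.
\end{proof}

Applied to constant families, this shows that every space is discrete in the sense of~\cite[\S7]{RS}.

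\begin{lem}\label{lem:endpoints}
Let $C,D:\I\to\Sp$ and $\phi:\prod_t(C(t)\to D(t))$.
If $\phi_0$ and $\phi_1$ are equivalences, then so is every $\phi_t$.
\end{lem}
\begin{proof}
Fix $t$.
The map $\phi_t$ is an equivalence if $t=0$, so $\F_t\phi_t$ is an equivalence.
Since $C(t)$ and $D(t)$ are taut, $\K_t\phi_t$ is one too.
Thus $\phi_t$ is an equivalence away from $t=1$.
It is also an equivalence if $t=1$, so Lemma~\ref{lem:fracture}\ref{it:detect} applies.
\end{proof}

\begin{rmk}
The converse of Theorem~\ref{thm:covariant} is false as an internal statement, for the reason given in~\cite[Theorem 3.1]{LOPS}.
For each $i$, the constant family over $\one$ with value $(i=0)$ is covariant.
If all these types were spaces, then $\lambda i.\,(i=0)$ would be covariant, which it is not.
The converse does hold for closed families in the intended models (Theorem~\ref{thm:left}).
\end{rmk}

\subsection{Colimits}
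\label{sec:colimits}

The booleans are a strict interval, and for that interval only contractible types are discrete.
So our hypotheses cannot prove that there is a noncontractible space.
The following axiom supplies the expected examples.
It holds in all the intended models (Proposition~\ref{prop:axiom}), and we do not assume it anywhere else.

\begin{ax}\label{ax:colim}
Every type is regular, each $\F_i$ preserves pushouts, and $\mathbb N$ is taut.
\end{ax}

\begin{prop}
Assuming Axiom~\ref{ax:colim}, the spaces are exactly the taut types.
They include $\mathbb N$ and $\emptyset$ and are closed under pushouts.
\end{prop}
\begin{proof}
The first claim is immediate, and $\emptyset$ is an identity type of $\mathbb N$.
The operation $\K_i$ preserves pushouts, being a pushout of operations that do.
Since $\F_i$ also preserves them, a pushout of taut types is taut.
\end{proof}

\section{Directed univalence}
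\label{sec:dua}

We now identify the arrows in $\Sp$ with functions.
The Segal and Rezk conditions will then follow formally, with no need to analyze higher simplices.

\subsection{Gluing}
\label{sec:gluing}

\begin{defn}[\cite{WL}]
The \textbf{gluing} of a function $f:A\to B$ is the family $\Gl(f):\I\to\U$ given by
\[ \Gl(f)(t)\defeq\sum_{b:B}\F_t(\fib_f(b)). \]
\end{defn}

Equivalently, $\Gl(f)(t)$ is the pullback $B\times_{\F_tB}\F_tA$.
There are evident equivalences $\Gl(f)(0)\simeq A$ and $\Gl(f)(1)\simeq B$.

\begin{thm}\label{thm:dua}
Let $\V$ be a subuniverse that consists of spaces and is closed under pullbacks and the operations $\F_i$.
Then $\V$ is directed univalent, and gluing is inverse to $\arrtofun$.
\end{thm}
\begin{proof}
The inclusion $\V\to\U$ is covariant by Theorem~\ref{thm:covariant}.
By the closure hypotheses, gluing defines a map
\[ \Gl:\Bigl(\sum_{A,B:\V}(A\to B)\Bigr)\to(\I\to\V). \]
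For $f:A\to B$ and $a:A$, the section $\lambda t.\,(f(a),\lambda e.\,(a,\mathsf{refl}))$ of $\Gl(f)$ starts at $a$ and ends at $f(a)$.
So the equivalences at the endpoints identify $\tr_{\Gl(f)}$ with $f$.
By univalence, $\arrtofun$ is a retraction of $\Gl$.

It remains to give a section of $\Gl$.
Let $C:\I\to\V$.
For each $t$, transport in the family $\lambda s.\,C(t\vee s)$ is a function $g_t:C(t)\to C(1)$.
We will show that $C=\Gl(g_0)$.
Define
\[ \phi_t:C(t)\to\sum_{b:C(1)}\F_t(\fib_{g_t}(b)),\qquad \phi_t(c)\defeq(g_t(c),\lambda e.\,(c,\mathsf{refl})). \]
Under the assumption $t=0$ we may replace $g_t$ by $g_0$, so the codomain of $\phi_t$ is equivalent to $\Gl(g_0)(t)$.
In particular it is a space.

The map $\phi_0$ is the usual equivalence between the domain of $g_0$ and the sum of its fibers.
The codomain of $\phi_1$ is equivalent to $C(1)$ by the first projection, which identifies $\phi_1$ with $g_1$.
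This is transport in a constant family, hence an equivalence.
By Lemma~\ref{lem:endpoints} every $\phi_t$ is an equivalence, and univalence gives $C=\Gl(g_0)$.
\end{proof}

\subsection{The Segal and Rezk conditions}

For strict intervals the next lemma is one direction of~\cite[Proposition 8.13]{RS}.

\begin{lem}\label{lem:segal}
If $\hom_X(x,-)$ is covariant for every $x:X$, then $X$ is Segal.
\end{lem}
\begin{proof}
Let $Q$ be the pushout obtained from $\I\times\I$ by collapsing the edge $\{0\}\times\I$ to a point.
Then
\begin{align*}
 (Q\to X)&\simeq\sum_{x:X}\;\sum_{g:\I\to X}\;\prod_{t:\I}\hom_X(x,g(t)),\\
 (\Lambda^2_1\to X)&\simeq\sum_{x:X}\;\sum_{g:\I\to X}\hom_X(x,g(0)),
\end{align*}
where $g$ records the restriction to $\{1\}\times\I$.
Under these equivalences the composite of restriction maps
\[ (Q\to X)\xrightarrow{\ r\ }(\Delta^2\to X)\longrightarrow(\Lambda^2_1\to X) \]
is evaluation at $t=0$, which is an equivalence by hypothesis.
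So $r$ has a retraction.
The map $(s,t)\mapsto(s,s\wedge t)$ is constant on $\{0\}\times\I$ and is the identity on $\Delta^2$.
It therefore induces a retraction $Q\to\Delta^2$, which gives a section of $r$.
Thus $r$ is an equivalence, and so is the second map.
\end{proof}

\begin{prop}\label{prop:rezk}
A directed univalent subuniverse $\V$ is a Rezk type, and the equivalences $\hom_\V(A,B)\simeq(A\to B)$ preserve identities and composition.
\end{prop}
\begin{proof}
For $A:\V$ and $C:\I\to\V$, evaluation at $0$ is the composite equivalence
\[ \Bigl(\prod_t(A\to C(t))\Bigr)\simeq\Bigl(A\to\prod_tC(t)\Bigr)\simeq(A\to C(0)). \]
So the family $\lambda B.\,(A\to B)$ over $\V$ is covariant, and hence so is the equivalent family $\hom_\V(A,-)$.
By Lemma~\ref{lem:segal}, $\V$ is Segal.

We have already noted that transport preserves identities.
For composition, let $H:\Delta^2\to\V$, and let $f$, $g$, and $h$ be the transports of $H(-,0)$, of $H(1,-)$, and of the diagonal $\lambda s.\,H(s,s)$.
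For each $s$, let $u_s:H(s,0)\to H(s,s)$ be the transport of $\lambda t.\,H(s,s\wedge t)$.
Then $u_0$ is the identity and $u_1=g$, so~\eqref{eq:natural} applied to $u$ gives $g\circ f=h$.

It follows that transport identifies the left and right inverses of an arrow with those of the corresponding function.
So it induces an equivalence $(A\cong B)\simeq(A\simeq B)$.
By path induction, the composite
\[ (A=B)\to(A\cong B)\simeq(A\simeq B) \]
is the canonical map, which is an equivalence by univalence.
Hence so is its first factor.
\end{proof}

\begin{thm}[directed univalence]\label{thm:main}
For any interval, $\Sp$ is a Rezk type, the inclusion $\Sp\to\U$ is a covariant family, and transport gives equivalences
\[ \hom_\Sp(A,B)\simeq(A\to B) \]
for all $A,B:\Sp$, which preserve identities and composition.
\end{thm}
\begin{proof}
Combine Proposition~\ref{prop:closure}, Theorem~\ref{thm:dua}, and Proposition~\ref{prop:rezk}.
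\end{proof}

\subsection{The converse}

Both clauses in the definition of a space are consequences of directed univalence.

\begin{thm}\label{thm:forced}
Let $\V$ be a subuniverse that contains $\emptyset$ and is closed under pullbacks, pushouts, and the operations $\F_i$ and $\K_i$.
Then $\V$ is directed univalent if and only if all its members are spaces.
\end{thm}
\begin{proof}
``If'' is Theorem~\ref{thm:dua}.
Suppose that $\V$ is directed univalent and $X:\V$.
Since $\V$ is closed under the $\F_j$, it suffices to show that every such $X$ is taut and regular.

The families $\lambda t.\,\K_tX$ and $\lambda t.\,\F_tX$ are arrows in $\V$, and $\kappa_0$ and $\kappa_1$ are equivalences.
By~\eqref{eq:natural} and univalence, these two equivalences identify the images of the arrows under $\arrtofun$.
This identification comes from one between the arrows themselves, so there are equivalences $\epsilon_t:\K_tX\simeq\F_tX$ with $\epsilon_0=\kappa_0$.
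But for any family $Z$ over $\I$, evaluation at $0$ is an equivalence
\[ \Bigl(\prod_t(Z(t)\to X^{t=0})\Bigr)\simeq(Z(0)\to X). \]
Hence $\epsilon=\kappa$, and $X$ is taut.

For regularity, fix $z:\T X$, and let $C(t)$ be the fiber of $\eta:X^{t=1}\to\K_t(X^{t=1})$ over $z(t)$.
The fiber of $\tau_X$ over $z$ is $\prod_tC(t)$, and $C(0)$ is contractible.
By covariance, it is therefore enough to show that each $C(t)$ belongs to $\V$.

Write $p$ for $t=1$.
As our goal is a proposition and $z(t)$ lies in a join, we may assume either that $p$ holds or that $z(t)=\eta(u)$ for some $u:X^p$.
In the first case $C(t)\simeq X$.
In the second, let $W$ be the pushout of
\[ \one\longleftarrow p\xrightarrow{\ e\mapsto(e,u(e))\ }p\times X. \]
This belongs to $\V$, because $\one\simeq\F_1\emptyset$ and $p\simeq\K_t\emptyset$ do.
If $Z$ is contractible whenever $p$ holds, then $(W\to Z)\simeq Z$ by evaluation at the base point of $W$; so $p*W$ is contractible.
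If $p$ holds then $W\simeq X$, which gives an equivalence $W^p\simeq X^p$ taking the base point to $u$.
Lemma~\ref{lem:fracture}\ref{it:square} for $W$ now says that $W$ is the fiber of $X^p\to p*X^p$ over $\eta(u)$.
That is, $W\simeq C(t)$.
\end{proof}

\subsection{Functor categories as hom-types}
\label{sec:enriched}

Recall that $X$ is \textbf{local} for a map $P\to Q$ if $(Q\to X)\to(P\to X)$ is an equivalence.

\begin{cor}\label{cor:local}
For any family of maps, the spaces that are local for all of them form a directed univalent Rezk type.
\end{cor}
\begin{proof}
Local types are closed under pullbacks and under exponentiation by any type, so Theorem~\ref{thm:dua} and Proposition~\ref{prop:rezk} apply.
\end{proof}

\begin{ex}\label{ex:two}
The hom-types of a Segal type are discrete~\cite[Corollary 8.19]{RS}, so with one interval they cannot be arbitrary functor categories.
Suppose, then, that $\J$ is a second strict interval, unrelated to $\I$.
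The types that are Rezk with respect to $\J$ are those local for two maps: the inner horn inclusion, and the map from the free bi-invertible arrow to $\one$~\cite[\S4.2]{BW}.
So the $\I$-spaces that are $\J$-Rezk form an $\I$-Rezk type, in which the hom-type from $A$ to $B$ is the whole $\J$-Rezk type $A\to B$ of functors.
Example~\ref{ex:theta} describes the meaning of this type, and of its analogue for $(\infty,n)$-categories.
\end{ex}

\section{Cores, opposites, and the category of categories}
\label{sec:cat}

In this section $\I$ is a strict interval.
We use the predicate $\isSpace$ to define three further constructions, and state the theorem that identifies them.

\subsection{Cores and opposites}

A hom-type $\hom_A(x,y)$ is covariant in $y$ but contravariant in $x$.
It can thus be covariant in its whole context only if $x$ does not move along any noninvertible arrow of $A$.
This suggests the following definition.

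\begin{defn}
For $A:\U$ and $x:A$, let
\[ \inCore(x)\defeq\prod_{y:A}\isSpace(\hom_A(x,y)). \]
The \textbf{core} of $A$ is the subtype $\core(A)\defeq\sum_{x:A}\inCore(x)$.
\end{defn}

The type $A\to\Sp$ is Rezk by Theorem~\ref{thm:main} and~\cite[Proposition 10.9]{RS}, and each point of the core gives an element $\hom_A(x,-)$ of it.
The Yoneda lemma can now be stated in terms of the hom-types of this category.

\begin{prop}
If $A$ is Segal, $x:\core(A)$, and $G:A\to\Sp$, then
\[ \hom_{A\to\Sp}(\hom_A(x,-),G)\simeq G(x). \]
\end{prop}
\begin{proof}
Arrows in a function type are computed pointwise, so by Theorem~\ref{thm:main} the left side is $\prod_{y:A}(\hom_A(x,y)\to G(y))$.
The family $G$ is covariant by Theorem~\ref{thm:covariant}, so this is $G(x)$ by~\cite[Theorem 9.1]{RS}.
\end{proof}

\begin{defn}
The \textbf{opposite} of $A$ is
\[ A^\op\defeq\sum_{G:A\to\Sp}\neg\neg\sum_{x:A}\prod_{y:A}\bigl(G(y)\simeq\hom_A(x,y)\bigr). \]
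\end{defn}

The double negation serves to select a full subcategory.
Evaluation gives a function $A^\op\times A\to\Sp$, whose transpose $A\to(A^\op\to\Sp)$ is the Yoneda embedding.

\subsection{The category of categories}

A category that varies in a context should be a cocartesian fibration over that context.
We first ask that its simplices be determined by their edges, using the same device as in Definition~\ref{defn:space}.
The core then turns out to consist of the locally cocartesian edges, and we ask that these form a left fibration.

\begin{defn}
A type $A:\U$ is \textbf{inner} if for all $i,j:\I$ the map
\[ A\to A^{(j=0)\text{ or }(i=1)} \]
that forms constant functions is an equivalence away from $i\le j$.
We let $\Cat$ be the subuniverse of the inner Rezk types whose core is a space.
\end{defn}

\begin{thm}\label{thm:cat}
The following hold in the model in simplicial spaces.
\begin{enumerate}
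\item\label{it:cat1} The types $\Sp$ and $\Cat$ denote the $(\infty,1)$-categories of small $\infty$-groupoids and of small $(\infty,1)$-categories.
Their inclusions into $\U$ classify the universal left fibration and the universal cocartesian fibration.
\item\label{it:cat2} If $A:\U$ is a closed Rezk type, then $\core(A)$ denotes its maximal subgroupoid, $A^\op$ denotes its opposite, and evaluation $A^\op\times A\to\Sp$ denotes its mapping space functor.
\item\label{it:cat3} The following sentence is valid: for all $A,B:\Cat$, gluing defines an equivalence
\[ \Bigl(\sum_{f:A\to B}\;\prod_{x:A}\bigl(\inCore(x)\to\inCore(f(x))\bigr)\Bigr)\simeq\hom_\Cat(A,B). \]
\end{enumerate}
\end{thm}

The proof is in \S\ref{sec:proof}.
Part~\ref{it:cat3} should be compared with the equivalence $\hom_\Cat(A,B)\simeq\flat(A\to B)$ of~\cite{GWB26}, which is stated for global $A$ and $B$ using the modality $\flat$.
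Since our version is an ordinary sentence, it can be adopted as an axiom with no change to the rules of type theory.

\begin{rmk}
Shulman~\cite[Theorem 4.1]{Shu18} shows that a coreflection such as $\flat$ cannot be an operation on types in all contexts.
This is consistent with Theorem~\ref{thm:cat}\ref{it:cat2}.
The operation $\core$ agrees with $\flat$ on closed Rezk types, but it is not a coreflection, because a function that depends on a context need not preserve cores.
By part~\ref{it:cat3}, the functions that do are exactly the arrows of $\Cat$.
\end{rmk}

\appendix

\section{Semantics of spaces and categories}
\label{sec:semantics}

Let $\E$ be an $\infty$-topos and $\sE$ the $\infty$-topos of its simplicial objects.
We regard objects of $\E$ as constant simplicial objects, and simplicial sets as levelwise discrete ones.
By~\cite{Shu19}, homotopy type theory can be interpreted in $\sE$.
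A type in context $\Gamma$ denotes a map $A\to\Gamma$, propositions denote monomorphisms, and the type formers denote the corresponding categorical constructions.
The universe classifies the maps that are small relative to a sufficiently large inaccessible cardinal.
We interpret $\I$ as $\Delta^1$, as in~\cite[Appendix A]{RS}.

\subsection{Left fibrations}

Given $A\to\Gamma$, an object $W\in\E$, a simplicial set $L$, and a map $\gamma:W\times L\to\Gamma$, let $A(\gamma)\in\E_{/W}$ be the object of lifts of $\gamma$ to $A$.
This construction takes colimits in $L$ to limits.
When $L=\Delta^n$ we call $\gamma$ a \textbf{simplex} of $\Gamma$, and then $A(\gamma)=W\times_{\Gamma_n}A_n$.
Evaluation at a simplex preserves limits and colimits in $A$, and these evaluations jointly detect equivalences.
When $\E$ is the $\infty$-topos of $\infty$-groupoids it suffices to take $W=1$.

The $n$-simplices of $\Delta^1$ form the finite set of monotone maps $[n]\to[1]$.
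So if the context includes variables of type $\I$, it suffices to consider simplices on which each of them is such a map.
A proposition $p$ built from equations between these variables and $0,1$, or inequalities, by conjunction and disjunction then cuts out a simplicial subset $L_p\subseteq\Delta^n$.

\begin{lem}\label{lem:compute}
For such a simplex $\gamma$ we have
\[ (A^p)(\gamma)\simeq A(\gamma|_{L_p}),\qquad
 (p*A)(\gamma)\simeq\begin{cases}1&\text{if }L_p=\Delta^n,\\ A(\gamma)&\text{otherwise,}\end{cases} \]
compatibly with the maps from $A(\gamma)$.
For $C\to\Gamma\times\Delta^1$ we have
\[ \Bigl(\prod_{t:\I}C(t)\Bigr)(\gamma)\simeq C(\gamma\times\Delta^1). \]
\end{lem}
\begin{proof}
The formulas for $A^p$ and for the product express the adjunction between pullback and dependent product.
The object $p(\gamma)$ is terminal if $L_p=\Delta^n$ and initial otherwise.
Evaluation at $\gamma$ preserves the product and the pushout that define $p*A$, which gives the remaining formula.
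\end{proof}

\begin{prop}\label{prop:regular}
In $\sE$, every type in every context is regular.
\end{prop}
\begin{proof}
We show that $\eta:\prod_tC(t)\to\prod_t\K_tC(t)$ is an equivalence for every $C\to\Gamma\times\Delta^1$.
The case $C(t)=X^{t=1}$ is the proposition.
By Lemma~\ref{lem:compute}, we must compare the sections of $C$ and of $\K_tC$ over a prism $\Delta^n\times\Delta^1$.
The prism is an iterated pushout of $n+1$ copies of $\Delta^{n+1}$ along $n$ copies of $\Delta^n$, and all these simplices contain the vertex $(0,0)$.
So none of them lies in the subset $t=1$, and by Lemma~\ref{lem:compute} the map $\eta$ is an equivalence at each of them.
Passing to the limit gives the result.
\end{proof}

A map $A\to\Gamma$ is a \textbf{left fibration} if restriction to the initial vertex $A(\gamma)\to A(\gamma|_{\{0\}})$ is an equivalence for every simplex $\gamma$.
This is equivalent to covariance of $A$ as a closed family over $\Gamma$; see~\cite[Remark A.27]{RS} and~\cite[\S4.1]{Martini}.

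\begin{thm}\label{thm:left}
A small map $A\to\Gamma$ in $\sE$ is a left fibration if and only if $\isSpace(A)$ holds in context $\Gamma$.
Hence $\Sp$ denotes the classifier of small left fibrations.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:regular}, $\isSpace(A)$ holds if and only if $\kappa_i$ is an equivalence over $\Gamma\times\Delta^1$.
We evaluate at a simplex $(\gamma,i)$ using Lemma~\ref{lem:compute}.
If $i:[n]\to[1]$ is constant at $1$, then both sides are terminal.
Otherwise $i^{-1}(0)=[0,k]$ for some $0\le k\le n$, and $\kappa_i$ is the restriction
\[ A(\gamma)\to A(\gamma|_{[0,k]}). \]
The cases with $k=0$ are the definition of a left fibration.
They imply the others by two-out-of-three.
\end{proof}

\begin{prop}\label{prop:axiom}
Axiom~\ref{ax:colim} holds in $\sE$.
\end{prop}
\begin{proof}
Regularity is Proposition~\ref{prop:regular}.
At any simplex, $\F_i$ is either evaluation at a nonempty front face or constant at the terminal object, and both of these preserve pushouts.
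The object $\mathbb N$ is constant, hence a left fibration over $1$, so it is taut by Theorem~\ref{thm:left}.
\end{proof}

\begin{ex}\label{ex:theta}
By Theorem~\ref{thm:left}, the global points of $\Sp$ are the small objects of $\E$.
The inclusion $\E\to\sE$ preserves exponentials, so $\hom_\Sp(A,B)$ denotes the exponential $B^A$ of $\E$.
Now let $\E$ itself consist of simplicial spaces, and let $\J$ be its interval.
The global points of the type in Example~\ref{ex:two} are then the small $(\infty,1)$-categories, and its hom-types are the functor categories.

More generally, let $\E$ consist of the presheaves of $\infty$-groupoids on $\Theta_n$, and apply Corollary~\ref{cor:local} to Rezk's Segal and completeness maps.
His localization is cartesian~\cite{Rezk10}, so the objects that are internally local for these maps are exactly the $(\infty,n)$-categories.
We obtain a Rezk type whose global points are the small $(\infty,n)$-categories and whose hom-types are the $(\infty,n)$-categories of functors.
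\end{ex}

\subsection{Cocartesian fibrations}

From now on $\E$ is the $\infty$-topos of $\infty$-groupoids, and we identify $(\infty,1)$-categories with complete Segal spaces~\cite{JT}.
For $A\to\Gamma$ and a simplex $\gamma:\Delta^n\to\Gamma$, we write $A_\gamma\to\Delta^n$ for the pullback.

\begin{lem}\label{lem:inner}
The type $A$ is inner and Rezk in context $\Gamma$ if and only if every $A_\gamma$ is an $(\infty,1)$-category.
\end{lem}
\begin{proof}
Consider a simplex $(\gamma,i,j)$.
If $i\le j$, innerness imposes no condition there.
Otherwise $i^{-1}(1)=[a,n]$ and $j^{-1}(0)=[0,b]$ with $0\le a\le b\le n$, and all such $a$ and $b$ occur.
By Lemma~\ref{lem:compute}, the condition is that
\[ A(\gamma)\to A(\gamma|_{[0,b]})\times_{A(\gamma|_{[a,b]})}A(\gamma|_{[a,n]}) \]
be an equivalence.
By induction, the cases with $a=b$ imply that lifts of any simplex are the same as lifts of its spine, and this in turn implies all the cases.
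Since $\Delta^n$ is a Segal space, $A$ is thus inner if and only if every $A_\gamma$ is a Segal space.

Suppose this is so.
If $A$ is Rezk in context $\Gamma$, then its fibers over vertices are complete Segal spaces~\cite[\S A.3]{RS}.
An invertible arrow of $A_\gamma$ lies over an identity of $[n]$, as do its inverses, so $A_\gamma$ is complete.

Conversely, suppose that each $A_\gamma$ is complete.
Being Rezk is locality for the two maps $P\to Q$ named in Example~\ref{ex:two}.
Both $A_\gamma$ and $\Delta^n$ are internally local for these maps~\cite[Propositions A.21 and A.25]{RS}.
In context $\Delta^n$ the type $P\to A$ denotes $A_\gamma^P\times_{(\Delta^n)^P}\Delta^n$, and likewise for $Q$.
So $A$ is Rezk over every simplex of $\Gamma$, and hence over $\Gamma$.
\end{proof}

Let $\pi:C\to P$ be a functor from an $(\infty,1)$-category to a poset.
An arrow $x\to x'$ is \emph{cocartesian} if $\Map_C(x',z)\to\Map_C(x,z)$ is an equivalence whenever $\pi(z)\ge\pi(x')$.
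It is \emph{locally cocartesian} if this holds whenever $\pi(z)=\pi(x')$.
We use the following standard facts~\cite[2.4.2.5 and 2.4.2.8]{HTT}.
The functor $\pi$ is a cocartesian fibration if and only if locally cocartesian lifts exist and are closed under composition.
In that case they are cocartesian, and the subcategory they form is a left fibration over $P$.

\begin{lem}\label{lem:core}
Suppose every $A_\gamma$ is an $(\infty,1)$-category.
Then $x\in A(\gamma)$ lies in $\core(A)$ if and only if all its edges $x_a\to x_b$ are locally cocartesian for $A_\gamma\to\Delta^n$.
\end{lem}
\begin{proof}
Let $\alpha:[m]\to[n]$ and $y\in A(\gamma\alpha)$.
By Lemma~\ref{lem:compute}, the value of $\hom_A$ at the simplex $(\gamma\alpha,x\alpha,y)$ is the space $\mathrm{Nat}(x\alpha,y)$ of natural transformations between these two functors $[m]\to A_{\gamma\alpha}$.
So by Theorem~\ref{thm:left}, $x$ lies in the core if and only if
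\begin{equation}\label{eq:nat}
 \mathrm{Nat}(x\alpha,y)\to\Map(x_{\alpha(0)},y_0)
\end{equation}
is an equivalence for all $\alpha$ and $y$.
Write $w=x\alpha$.
Since $[m]$ is freely generated by its spine, the domain of~\eqref{eq:nat} is the limit of the zigzag
\[ \Map(w_0,y_0)\to\Map(w_0,y_1)\leftarrow\Map(w_1,y_1)\to\cdots\leftarrow\Map(w_m,y_m). \]
If the edges of $x$ are locally cocartesian, then so are those of $w$.
All the leftward maps are then equivalences, and hence so is~\eqref{eq:nat}.

Conversely, suppose $x$ lies in the core, and let $\alpha:[1]\to[n]$ pick out $a<b$.
For $z$ over $b$, take $y$ to be an arbitrary arrow $u:x_a\to z$.
The fiber of~\eqref{eq:nat} over the identity of $x_a$ is the fiber of $\Map(x_b,z)\to\Map(x_a,z)$ over $u$.
So all these fibers are contractible, and $x_a\to x_b$ is locally cocartesian.
\end{proof}

\begin{thm}\label{thm:cocart}
The classifying map $\Gamma\to\U$ of a small map $A\to\Gamma$ factors through $\Cat$ if and only if every $A_\gamma\to\Delta^n$ is a cocartesian fibration of $(\infty,1)$-categories.
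\end{thm}
\begin{proof}
By Lemma~\ref{lem:inner} we may assume that each $C\defeq A_\gamma$ is an $(\infty,1)$-category.
By Lemma~\ref{lem:core}, the pullback of $\core(A)$ along $\gamma$ is the subobject $C'\subseteq C$ of simplices all of whose edges are locally cocartesian.
It contains every vertex.
By Theorem~\ref{thm:left}, we must show that $C\to\Delta^n$ is a cocartesian fibration if and only if $C'\to\Delta^n$ is a left fibration.

``Only if'' was recalled above.
If $C'\to\Delta^n$ is a left fibration, then locally cocartesian lifts exist.
Moreover, lifts to $C'$ of a $2$-simplex and lifts of its spine are both determined by their initial vertex.
So any two composable locally cocartesian arrows are the spine of a $2$-simplex of $C'$, and their composite is locally cocartesian.
Hence $C\to\Delta^n$ is a cocartesian fibration.
\end{proof}

\subsection{Straightening}
\label{sec:proof}

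We will use Lurie's straightening theorem~\cite[2.2.1.2 and 3.2.0.1]{HTT}.
It identifies small cocartesian fibrations over an $(\infty,1)$-category $D$ with functors from $D$ to the $(\infty,1)$-category of small $(\infty,1)$-categories, where arrows act by cocartesian transport.
Left fibrations correspond to functors valued in $\infty$-groupoids.
The identification is natural in $D$~\cite[Appendix A]{GHN}.

\begin{proof}[Proof of Theorem~\ref{thm:cat}]
By Theorems~\ref{thm:left} and~\ref{thm:cocart}, the spaces of $n$-simplices of $\Sp$ and $\Cat$ are the spaces of small left fibrations and of small cocartesian fibrations over $[n]$.
The simplicial operators act by pullback.
Straightening now gives~\ref{it:cat1}.

For~\ref{it:cat2}, we have $A_\gamma=A\times\Delta^n$, whose locally cocartesian arrows are those that are invertible in $A$.
So $\core(A)$ is the maximal subgroupoid by Lemma~\ref{lem:core}.
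Next, for any $Z\to\Gamma$, a simplex lies in $\neg Z$ exactly when $Z$ is empty over each of its vertices.
Thus $\neg\neg Z$ is the full subobject of $\Gamma$ on the vertices over which $Z$ has a vertex.
By~\ref{it:cat1}, the type $A\to\Sp$ denotes the category of functors from $A$ to $\infty$-groupoids, and $A^\op$ denotes its full subcategory on the corepresentable functors.
The Yoneda lemma~\cite[5.1.3.1]{HTT} identifies this with the opposite of $A$, and evaluation with the mapping space functor.

For~\ref{it:cat3}, fix an $n$-simplex of $\Cat\times\Cat$, that is, cocartesian fibrations $A$ and $B$ over $[n]$.
By Lemma~\ref{lem:core}, the value there of the left side is the space $\mathcal L$ of functors $A\to B$ over $[n]$ that preserve cocartesian arrows.
By~\ref{it:cat1}, the value of the right side is the space $\mathcal R$ of cocartesian fibrations $M\to[n]\times[1]$ with ends identified with $A$ and $B$.
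Let $\mathcal X$ be the space of cocartesian fibrations $M\to[1]$ with fibers identified with $A$ and $B$.
A functor to a poset is determined by its effect on objects.
Hence $\mathcal L$ is a union of components of $\Map(A,B)$, and $\mathcal R$ is a union of components of $\mathcal X$.

For any functor $f:A\to B$, let
\[ M_f\defeq(B\times\Delta^1)\times_{B^\triangleright}A^\triangleright, \]
where $(-)^\triangleright$ adjoins a terminal object.
A simplex of $M_f$ over $t:[k]\to[1]$ is a $k$-simplex of $B$ together with a lift to $A$ of its front face $t^{-1}(0)$.
By Lemma~\ref{lem:compute}, when $f$ lies over $[n]$ this is the total object of $\Gl(f)$.
The category $M_f$ has fibers $A$ and $B$ over $[1]$, and $\Map_{M_f}(a,b)\simeq\Map_B(fa,b)$.
So the canonical map $A\times\Delta^1\to M_f$, which is natural in $f$, consists of cocartesian lifts $a\to fa$ over $[1]$.
Thus $f\mapsto M_f$ is a section of the transport map $\mathcal X\to\Map(A,B)$.
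The latter is an equivalence by straightening, so $f\mapsto M_f$ is one too.

It remains to check that $f\in\mathcal L$ if and only if $M_f\in\mathcal R$.
If $M_f\in\mathcal R$, the cocartesian lifts over $[1]$ lie over arrows $(k,0)\to(k,1)$, so $f$ lies over $[n]$.
We may therefore assume this in both directions.
Then the arrows $a\to fa$ and the cocartesian arrows of $B$ are cocartesian over $[n]\times[1]$.
Since cocartesian arrows compose, $M_f\in\mathcal R$ if and only if the arrows $(k,0)\to(l,0)$ also have cocartesian lifts.
Such a lift must be a cocartesian arrow $a\to a'$ of $A$.
This arrow is cocartesian in $M_f$ exactly when $\Map_B(fa',b)\to\Map_B(fa,b)$ is an equivalence for all $b$ lying over $[l,n]$, that is, when its image under $f$ is cocartesian.
\end{proof}

\end{document}
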